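# The half-space kernels of $(m^{2/\alpha}-\Delta)^{\alpha/2}$ from a gamma density cut in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byczkowski, Małecki and Ryznar found the Poisson kernel and the Green function of a half-space for the operator $(m^{2/\alpha}-\Delta)^{\alpha/2}$. We give a short real-variable derivation of both formulas for all $d\ge1$, $0<\alpha<2$ and $m>0$. After a Fourier transform along the boundary, the strong Markov property cuts a shifted gamma density in two at the origin. One piece gives the Green function and the other gives the Poisson kernel, each by one convolution and one substitution.

## 1. The theorem

Fix $d\ge1$, $0<\alpha<2$ and $m>0$, and put
$$s=\alpha/2,\qquad \mu=m^{1/\alpha},\qquad H=\{x=(x',x_d)\in\mathbb R^d:x_d>0\}.$$

The relativistic $\alpha$-stable process is the Lévy process $X_t=B_{T_t}$. Here $B$ is Brownian motion with transition density $h_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$, and $T$ is an independent subordinator with $Ee^{-\lambda T_t}=e^{mt-t(\mu^2+\lambda)^s}$. Thus
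$$E^z\big[e^{-mt}e^{i\xi\cdot X_t}\big]=e^{i\xi\cdot z}\,e^{-t(\mu^2+|\xi|^2)^s}.\tag{1}$$

Let $\tau=\inf\{t\ge0:X_t\notin H\}$. For $x\in H$, the harmonic measure and the Green measure are
$$P_x(A)=E^x\big[e^{-m\tau};\ \tau<\infty,\ X_\tau\in A\big],\qquad G_x(A)=E^x\int_0^\tau e^{-mt}\,\mathbf 1_A(X_t)\,dt.$$
They are finite measures, carried by $H^c$ and $H$ respectively. The Green function is the usual version of the density of $G_x$:
$$G(x,y)=U(y-x)-\int U(y-u)\,P_x(du),\qquad U(z)=\int_0^\infty e^{-mt}\,E\,h_{T_t}(z)\,dt.\tag{2}$$

The Macdonald function is $K_\nu(r)=2^{-1-\nu}r^\nu\int_0^\infty e^{-t-r^2/4t}\,t^{-1-\nu}\,dt$. Rescaling $t$ gives, for $\rho>0$,
$$\Phi(\rho):=2\Big(\frac{\mu}{2\pi}\Big)^{d/2}\frac{K_{d/2}(\mu\sqrt\rho)}{\rho^{d/4}}=\int_0^\infty(4\pi t)^{-d/2}e^{-\mu^2t-\rho/4t}\,\frac{dt}t.\tag{3}$$

**Theorem** (Byczkowski–Małecki–Ryznar [4, Theorems 4.2 and 4.3]). *Let $x\in H$. The measure $P_x$ gives no mass to $\partial H$ and has the density*
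$$P(x,u)=\frac{\sin\pi s}{\pi}\Big(\frac{x_d}{-u_d}\Big)^{s}\,\Phi(|x-u|^2),\qquad u_d<0.\tag{P}$$
*For every $y\in H$,*
$$G(x,y)=\frac1{4^s\Gamma(s)^2}\int_0^{4x_dy_d}r^{s-1}\,\Phi(|x-y|^2+r)\,dr.\tag{G}$$

For $y\ne x$, putting $r=|x-y|^2t$ turns (G) into the form printed in [4]:
$$G(x,y)=\frac{2^{1-\alpha}\mu^{d/2}|x-y|^{\alpha-d/2}}{(2\pi)^{d/2}\,\Gamma(\alpha/2)^2}\int_0^{\frac{4x_dy_d}{|x-y|^2}}\frac{t^{\alpha/2-1}}{(1+t)^{d/4}}\,K_{d/2}\big(\mu|x-y|\sqrt{1+t}\big)\,dt.$$

These two formulas are the main result of [4]. That paper also applies them to estimate the undiscounted Green function, and we do not revisit that application. All references to [4] are to its arXiv version.

## 2. Earlier proofs and what is new

**The original proof** [4] starts from the one-dimensional Poisson kernel as a candidate. It verifies a sweeping identity by contour integration of a Macdonald function around a branch cut, and then invokes the uniqueness principle of potential theory. The Green function is computed from the Poisson kernel through a triple integral. A partial Fourier transform gives the general dimension.

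**A second proof of (P)**, by the same authors [5], uses Bessel–Brownian diffusions, a random time change, and a Laplace inversion involving Whittaker functions.

**General Wiener–Hopf theory** shortens the computations, at the price of quoting substantial results.

- In probability, the Green function of a half-line is expressed through ladder-height renewal measures. See [2, Theorem VI.20] and [8, Proposition 2.8], and [12] for half-spaces. This rests on fluctuation theory. One must also identify the ladder exponents and, for (P), compute an overshoot law and rule out creeping.
- In analysis, the factors $((1+|\xi'|^2)^{1/2}\pm i\xi_d)^s$ act as support-preserving isomorphisms of Sobolev spaces [6], [7, §1.2]. This uses analytic continuation, and the resulting solution operator must still be identified with that of the killed process. See also [11] for operators of Riemann–Liouville type in a half-space.

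**For the stable case $m=0$**, the formulas follow from those for the ball [3], which are proved with the Kelvin transform. More recent treatments use hypergeometric identities in dimension one [10], and limits of balls and excursion theory in higher dimensions [9]. The Theorem could be deduced from the stable case in dimension $d+1$ by a Fourier transform in the extra variable, but that only moves the work into those results.

**What is new** is the proof below, which uses none of these results. It treats $P_x$ and $G_x$ as two unknown finite measures in one equation, and solves that equation using only their supports. The separation of the two unknowns, normally done by fluctuation theory or complex analysis, reduces to the fact that a function whose indefinite integral vanishes is zero. No formula is guessed and no uniqueness principle for potentials is needed. Absolute continuity and the absence of mass on $\partial H$ come out of the calculation. There are no cases in $\alpha$ or $d$.

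The individual ingredients are old. The factorization of the symbol is that of Wiener and Hopf, and completing a fractional integral to an ordinary one is Abel's device [1]. The partial Fourier transform, identity (11) and the substitution in Step 3 appear in [4]. To my knowledge, they have not previously been combined into this direct argument.

Apart from basic integration theory, the proof uses only:

- the strong Markov property;
- uniqueness of Fourier transforms of finite measures;
- the Fourier transforms of the Gaussian and gamma densities;
- the values $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$ and $K_{1/2}(r)=\sqrt{\pi/(2r)}\,e^{-r}$.

## 3. Proof

By translation invariance, assume $x=(0,a)$ with $a>0$. We write $\hat\sigma(\xi)=\int e^{i\xi\cdot y}\sigma(dy)$, and we identify an absolutely continuous measure with its density. In Steps 1–5, identities between functions hold almost everywhere.

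### Step 1. One equation for both measures

By (1),
$$E^z\int_0^\infty e^{-mt}e^{i\xi\cdot X_t}\,dt=e^{i\xi\cdot z}(\mu^2+|\xi|^2)^{-s}.$$
Take $z=x$, split the integral at $\tau$, and apply the strong Markov property:
$$\hat G_x(\xi)=\big(e^{i\xi\cdot x}-\hat P_x(\xi)\big)\,(\mu^2+|\xi|^2)^{-s}.\tag{4}$$

Write $\xi=(\eta,\theta)\in\mathbb R^{d-1}\times\mathbb R$. Fix $\eta$ and put $\kappa=\sqrt{\mu^2+|\eta|^2}>0$. (If $d=1$, there is no $\eta$ and $\kappa=\mu$.) Define finite complex measures on $\mathbb R$ by
$$g(A)=\int_{\mathbb R^{d-1}\times A}e^{i\eta\cdot y'}\,G_x(dy),\qquad p(A)=\int_{\mathbb R^{d-1}\times A}e^{i\eta\cdot u'}\,P_x(du).$$
Then $g$ is carried by $(0,\infty)$, $p$ is carried by $(-\infty,0]$, and (4) reads
$$\hat g(\theta)=\big(e^{i\theta a}-\hat p(\theta)\big)\,(\kappa^2+\theta^2)^{-s}.\tag{5}$$
In Steps 2–4 all variables are real numbers.

### Step 2. Cutting the gamma density

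For $\beta>0$, define the right and left gamma kernels
$$R_\beta(z)=\frac{z^{\beta-1}e^{-\kappa z}}{\Gamma(\beta)}\,\mathbf 1_{\{z>0\}},\qquad L_\beta(z)=R_\beta(-z).$$
They are integrable, with Fourier transforms $(\kappa-i\theta)^{-\beta}$ and $(\kappa+i\theta)^{-\beta}$. Hence
$$R_s*R_{1-s}=R_1,\qquad L_s*L_{1-s}=L_1,\qquad \hat L_s\hat R_s=(\kappa^2+\theta^2)^{-s}.$$
So (5) says that
$$g=f*R_s,\qquad\text{where } f:=(\delta_a-p)*L_s\in L^1(\mathbb R).\tag{6}$$

Convolve (6) with $R_{1-s}$:
$$(g*R_{1-s})(y)=(f*R_1)(y)=e^{-\kappa y}\int_{-\infty}^ye^{\kappa z}f(z)\,dz.$$
The left side vanishes for $y<0$, since both factors are carried by $(0,\infty)$. Differentiating the integral shows that $f=0$ on $(-\infty,0)$.

On the other hand, $p*L_s=0$ on $(0,\infty)$, since both factors are carried by $(-\infty,0]$. By the definition of $f$, the sum $f(z)+(p*L_s)(z)$ equals $R_s(a-z)$. Therefore
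$$\boxed{\ f(z)=R_s(a-z)\,\mathbf 1_{\{z>0\}},\qquad (p*L_s)(z)=R_s(a-z)\,\mathbf 1_{\{z<0\}}.\ }\tag{7}$$

### Step 3. The right piece gives $g$

By (6) and (7), for $y>0$,
$$g(y)=\frac1{\Gamma(s)^2}\int_0^{\min(a,y)}\big[(a-z)(y-z)\big]^{s-1}e^{-\kappa(a+y-2z)}\,dz.$$
Substitute $r=4(a-z)(y-z)$. Then $a+y-2z=\sqrt{(a-y)^2+r}$ and $dr=-4(a+y-2z)\,dz$, so
$$g(y)=\frac1{4^s\Gamma(s)^2}\int_0^{4ay}r^{s-1}\,\frac{e^{-\kappa\sqrt{(a-y)^2+r}}}{\sqrt{(a-y)^2+r}}\,dr.\tag{8}$$

### Step 4. The left piece gives $p$

Convolve the second identity in (7) with $L_{1-s}$. For $u<0$ this gives
$$\int_{(u,0]}e^{-\kappa(v-u)}\,p(dv)=(p*L_1)(u)=\int_u^0R_s(a-z)\,R_{1-s}(z-u)\,dz.$$
Multiply by $e^{\kappa(a-u)}$:
$$\int_{(u,0]}e^{\kappa(a-v)}\,p(dv)=\frac{\sin\pi s}\pi\int_u^0\Big(\frac{a-z}{z-u}\Big)^s\frac{dz}{a-z}=\frac{\sin\pi s}\pi\int_u^0\Big(\frac a{-v}\Big)^s\frac{dv}{a-v}.\tag{9}$$
The last equality is the substitution $(a-z)(a-v)=a(a-u)$. It maps $(u,0)$ onto itself, reversing orientation, and satisfies
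$$\frac{z-u}{a-z}=\frac{-v}a,\qquad \frac{dz}{a-z}=-\frac{dv}{a-v}.$$

Both ends of (9) are right-continuous in $u$, so (9) holds for every $u<0$. The intervals $(u,0]$ determine a measure on $(-\infty,0]$. Hence $p$ has no atom at $0$ and has the density
$$p(v)=\frac{\sin\pi s}\pi\Big(\frac a{-v}\Big)^s\,\frac{e^{-\kappa(a-v)}}{a-v},\qquad v<0.\tag{10}$$

### Step 5. Back to $\mathbb R^d$

For $b>0$, the integral in (3) and the Fourier transform of the Gaussian give
$$\int_{\mathbb R^{d-1}}e^{i\eta\cdot w}\,\Phi(|w|^2+b^2)\,dw=\int_0^\infty(4\pi t)^{-1/2}e^{-\kappa^2t-b^2/4t}\,\frac{dt}t=\frac{e^{-\kappa b}}b.\tag{11}$$
The last equality is (3) in dimension one, with $\kappa$ in place of $\mu$, together with the value of $K_{1/2}$.

Apply (11) with $b=a-u_d$ and with $b=\sqrt{(a-y_d)^2+r}$. It shows that the right sides of (P) and (G), transformed in the first $d-1$ variables, are exactly (10) and (8). To justify Fubini's theorem here, take $\eta=0$ first. All integrands are then nonnegative, and the two kernels have the finite total masses of $p$ and $g$.

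Since $\eta$ was arbitrary, the right sides of (P) and (G) have Fourier transforms $\hat P_x$ and $\hat G_x$. They are therefore densities of $P_x$ and $G_x$. This proves (P), and it proves (G) for almost every $y$.

### Step 6. Formula (G) at every point

We have $h_t(z)\le C_d|z|^{-d}$ uniformly in $t$. By dominated convergence, $U$ is continuous away from $0$, and $U(z)\le C_d|z|^{-d}/m$. In (2) we have $|y-u|\ge y_d$, so $G(x,\cdot)$ is continuous on $H\setminus\{x\}$. The right side of (G) is also continuous there, so the two agree for all $y\ne x$.

Finally, let $y=(0,y_d)$ with $y_d\uparrow a$. Monotone convergence applies to $U(y-x)$ and to the integral in (G), and the subtracted term in (2) is continuous at $x$. So (G) also holds at $y=x$, where both sides may be infinite. ∎

## 4. Two consequences

The same argument gives two further formulas recorded in [4].

**The exit time** [4, Corollary 4.5]. Take $\eta=0$ and integrate the second identity in (7). Since $\int L_s=\mu^{-s}$,
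$$E^xe^{-m\tau}=\mu^s\int_{x_d}^\infty R_s(z)\,dz=\frac1{\Gamma(s)}\int_{\mu x_d}^\infty t^{s-1}e^{-t}\,dt.$$

**The stable process.** Let $S$ be a subordinator independent of $B$ with $Ee^{-\lambda S_t}=e^{-t\lambda^s}$. Then $Y_t=B_{S_t}$ is the isotropic $\alpha$-stable process. Let $\sigma$ be its exit time from $H$. For $\mu>0$, consider the finite measures
$$A\mapsto E^x\big[e^{-\mu^2S_\sigma};\ \sigma<\infty,\ Y_\sigma\in A\big],\qquad A\mapsto E^x\int_0^\sigma e^{-\mu^2S_t}\,\mathbf 1_A(Y_t)\,dt.$$
They are carried by $H^c$ and $H$, and they satisfy (4) by the strong Markov property of $(S,Y)$. Steps 1–5 used nothing else about $P_x$ and $G_x$, so these measures have the densities (P) and (G).

Now let $\mu\downarrow0$ and use monotone convergence, both in these expectations and in (3). The harmonic measure and the Green measure of $H$ for $Y$ thus have the densities (P) and (G) with
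$$\Phi(\rho)=\Gamma(d/2)\,(\pi\rho)^{-d/2}.$$
This holds for all $d\ge1$ and $0<\alpha<2$, including the recurrent cases.
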